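# A short proof of the embedding for the Kesten–Spitzer random walk in random scenery

Claude

*Autonomous unpublished manuscript*

**Summary.** We give a short proof of the Csáki–König–Shi strong approximation of random walk in random scenery by Brownian motion in Brownian scenery. The two processes obey the same Itô formula, and subtracting one formula from the other removes the need for any estimate on local times. We also obtain the constant in the law of the iterated logarithm by a martingale argument.

**Keywords.** Random walk in random scenery, Brownian motion in Brownian scenery, strong approximation, Itô's formula.

**2020 Mathematics Subject Classification.** 60F15; 60J55; 60G50.

# 1. Introduction

Let $\sigma=\{\sigma_j\}_{j\in\mathbb Z}$, the scenery, be a family of i.i.d. random variables with

$$\mathbb E(\sigma_0)=0,\qquad \mathbb E(\sigma_0^2)=1,\qquad \mathbb E(\sigma_0^4)<\infty. \tag{1.1}$$

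Given an independent simple symmetric random walk $S$ on $\mathbb Z$ with $S_0=0$, the **random walk in random scenery** is

$$K(n)=\sum_{k=0}^n\sigma(S_k),\qquad n\ge0,$$

where $\sigma(j)=\sigma_j$. For its continuous counterpart, take a standard Brownian motion $B$, with jointly continuous occupation densities $L(t,x)$, and an independent two-sided standard Brownian motion $W$. **Brownian motion in Brownian scenery** is

$$G(t)=\int_{\mathbb R}L(t,x)\,\mathrm dW(x),\qquad t\ge0.$$

Kesten and Spitzer [8] showed that $n^{-3/4}K(\lfloor n\,\cdot\rfloor)$ converges in law to $G$. For a Gaussian scenery, Khoshnevisan and Lewis [9] coupled $K$ and $G$ with error $o(n^{1/2+\varepsilon})$. Csáki, König and Shi [4, Theorem 1.1] obtained the error $o(n^{5/8+\varepsilon})$ for every scenery with moments of all orders. Our purpose is to give a simpler proof of their theorem, in the following slightly stronger form.

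**Theorem 1.1.** *Under (1.1), the processes $K$ and $G$ can be defined on one probability space, with $(\sigma,W)$ independent of $(S,B)$, so that almost surely*

$$\max_{0\le m\le n}|K(m)-G(m)|=\mathcal O\big((n\log\log n)^{5/8}\log n\big),\qquad n\to\infty.$$

*In particular, almost surely, the error is $o(n^{5/8+\varepsilon})$ for every $\varepsilon>0$.*

**Remark.** Better exponents are known. Zhang [16] obtained $o(n^{1/2+1/(2p)+\varepsilon})$ when $\mathbb E(|\sigma_0|^p)<\infty$ for some $p>2$. (We take this statement from [7] and have not seen its proof.) The remark at the end of Section 2 shows how our argument recovers this rate, and that of [9].

The proof in [4] compares $K$ and $G$ site by site. It uses Révész's strong approximation of local times, an $L^p$ version of that approximation from [9], and an almost sure bound on the spatial increments of $L$. We need none of these. We write both processes as stochastic integrals against $B$, plus boundary terms, so that only the partial sums of the scenery have to be compared with $W$.

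The ingredients are classical. Formula (2.3) for $G$ is a version of the Bouleau–Yor formula [2], which Guillotin-Plantard, Hu and Schapira [7] applied to Brownian scenery in order to find quenched limit laws. They take the coupling with $K$ from [16]. Formula (2.5) is a discrete Itô formula. Such formulas go back to Kudžma, and Szabados and Székely [15], who give the history, use them along Skorokhod-embedded walks to construct stochastic integrals. Our contribution is the observation that the difference of (2.3) and (2.5) already gives the embedding.

For completeness, we also treat the second result of [4].

**Theorem 1.2.** *Under (1.1), almost surely,*

$$\limsup_{t\to\infty}\frac{G(t)}{(t\log\log t)^{3/4}}=\limsup_{n\to\infty}\frac{K(n)}{(n\log\log n)^{3/4}}=\frac{2^{5/4}}3 .$$

Here, as in [4], the law of the iterated logarithm (LIL) for $G$ is quoted from [9], and the task is to compute its constant.

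Section 2 contains the whole proof of Theorem 1.1. The constant is computed in Section 3.

# 2. Proof of Theorem 1.1

## 2.1. Outline

We embed the walk in $B$ in the usual way:

$$\tau_0=0,\qquad \tau_{k+1}=\inf\{t>\tau_k:|B(t)-B(\tau_k)|=1\},\qquad S_k=B(\tau_k).$$

Then $S$ is a simple symmetric random walk, and the variables $\tau_{k+1}-\tau_k$ are i.i.d. with mean one and finite variance.

Define the partial sums of the scenery by $U_0=0$ and $U_j-U_{j-1}=\sigma_j$ for $j\in\mathbb Z$. Let $V$ be the step function equal to $U_j$ on $(j,j+1)$, with the midpoint value $V(j)=(U_{j-1}+U_j)/2$ at each integer. Thus

$$V(x)-V(j)=\tfrac12\sigma_j\operatorname{sgn}(x-j),\qquad j\in\mathbb Z,\quad |x-j|<1. \tag{2.1}$$

We measure the distance between the two sceneries by

$$D(r)=\sup\{|V(x)-W(y)|:\ |x|\le r,\ |y|\le r,\ |x-y|\le1\}.$$

Comparing $V(j\pm\frac12)$ with $W(j)$ shows that

$$|\sigma_j|\le2D(r),\qquad |j|\le r-1. \tag{2.2}$$

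Put $r_n=3(n\log\log n)^{1/2}$. The first proposition turns any coupling of the sceneries into a coupling of $K$ and $G$.

**Proposition 2.1.** *Let $(\sigma,W)$ be independent of $B$, and let $\varphi$ be a non-decreasing function with $1\le\varphi(r)\le r$ for large $r$. If $D(r)=\mathcal O(\varphi(r))$ almost surely, then*

$$\max_{0\le m\le n}|K(m)-G(m)|=\mathcal O\big(r_n\varphi(r_n)\big),\qquad\text{a.s.}$$

The second is a crude form of Strassen's approximation of partial sums [14]. We include its standard proof.

**Proposition 2.2.** *Under (1.1), one can couple $\sigma$ and $W$ so that $D(r)=\mathcal O(r^{1/4}\log r)$ almost surely.*

Theorem 1.1 follows by taking this pair $(\sigma,W)$, an independent $B$, and $\varphi(r)=r^{1/4}\log r$.

## 2.2. Proof of Proposition 2.1: Two Itô formulas

We work in the filtration generated by $B$, with $(\sigma,W)$ adjoined at time zero. By independence, $B$ is a Brownian motion in this filtration.

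**The formula for $G$.** For each $t\ge0$, almost surely,

$$G(t)=2\int_0^{B(t)}W(x)\,\mathrm dx-2\int_0^tW(B(s))\,\mathrm dB(s). \tag{2.3}$$

To see this, consider for $h>0$ the $C^1$ functions

$$W_h(x)=\frac1h\int_x^{x+h}W(y)\,\mathrm dy,\qquad L_h(x)=\frac1h\int_{x-h}^xL(t,y)\,\mathrm dy.$$

Itô's formula for a primitive of $W_h$, followed by the occupation times formula, a shift of variable and an integration by parts, gives

$$\begin{aligned}
2\int_0^{B(t)}W_h(x)\,\mathrm dx-2\int_0^tW_h(B(s))\,\mathrm dB(s)
&=\int_{\mathbb R}L(t,x)\,\frac{W(x+h)-W(x)}h\,\mathrm dx\\
&=-\int_{\mathbb R}L_h'(x)W(x)\,\mathrm dx=\int_{\mathbb R}L_h(x)\,\mathrm dW(x).
\end{aligned}$$

As $h\to0$, we have $W_h\to W$ locally uniformly and $L_h\to L(t,\cdot)$ in $L^2(\mathbb R)$. Hence both ends of this identity converge in probability, and (2.3) follows.

**The formula for $K$.** For $\tau_k\le t<\tau_{k+1}$, write $\nu(t)=k$ and $\widehat B(t)=S_k$. Then $\widehat B$ is adapted and $|\widehat B-B|\le1$. In imitation of (2.3), define

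$$\widetilde K(t)=2\int_0^{B(t)}V(x)\,\mathrm dx-2\int_0^tV(\widehat B(s))\,\mathrm dB(s). \tag{2.4}$$

For $\tau_k\le t\le\tau_{k+1}$, (2.1) gives

$$\widetilde K(t)-\widetilde K(\tau_k)=2\int_{S_k}^{B(t)}\big(V(x)-V(S_k)\big)\,\mathrm dx=\sigma(S_k)\,|B(t)-S_k|.$$

Each completed step therefore contributes exactly $\sigma(S_k)$, and

$$\widetilde K(t)=\sum_{0\le k<\nu(t)}\sigma(S_k)+\sigma(S_{\nu(t)})\,|B(t)-\widehat B(t)|. \tag{2.5}$$

**The comparison.** All the following estimates hold almost surely for large $n$. The LIL gives $\tau_k=k+\mathcal O(r_k)$. Hence $\tau_n\le2n$, and $\nu(n)=n+\mathcal O(r_n)$ because $\tau_{\nu(n)}\le n<\tau_{\nu(n)+1}$. The LIL for $B$ gives $\sup_{s\le2n}|B(s)|\le r_n-1$. In particular, $|S_k|\le r_n-1$ for all $k\le\max(n,\nu(n))$. By (2.5) and (2.2),

$$|K(n)-\widetilde K(n)|\le\big(|\nu(n)-n|+1\big)\,2D(r_n)=\mathcal O\big(r_n\varphi(r_n)\big). \tag{2.6}$$

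Subtracting (2.3) from (2.4), we get

$$\widetilde K(n)-G(n)=2\int_0^{B(n)}\big(V(x)-W(x)\big)\,\mathrm dx-2M(n), \tag{2.7}$$

where

$$M(t)=\int_0^t\big(V(\widehat B(s))-W(B(s))\big)\,\mathrm dB(s).$$

The integral in (2.7) is at most $r_nD(r_n)$ in absolute value. The continuous local martingale $M$ satisfies

$$\langle M\rangle_n\le nD(r_n)^2=\mathcal O\big(n\varphi(r_n)^2\big).$$

By the Dambis–Dubins–Schwarz theorem [13, Section V.1], $M(t)=\beta(\langle M\rangle_t)$ for a Brownian motion $\beta$, possibly on an enlarged space. Since $\log\log(n\varphi(r_n)^2)\sim\log\log n$, the LIL for $\beta$ yields $M(n)=\mathcal O(r_n\varphi(r_n))$.

Together with (2.6), this shows that $K(n)-G(n)=\mathcal O(r_n\varphi(r_n))$. The bound increases to infinity, so it also holds for the maximum over $m\le n$. $\square$

## 2.3. Proof of Proposition 2.2: Coupling the sceneries

Skorokhod's theorem [1, Theorem 37.7] states that a random walk whose steps satisfy (1.1) can be realized as a Brownian motion sampled at non-decreasing random times, whose increments are i.i.d. with mean one and finite variance. Apply it to the independent Brownian motions $\{W(x)\}_{x\ge0}$ and $\{-W(-x)\}_{x\ge0}$. We obtain a scenery of the required law with $U_j=W(\varrho_j)$ for $j\in\mathbb Z$, where by the LIL

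$$\varrho_j=j+\mathcal O\big((|j|\log\log|j|)^{1/2}\big),\qquad |j|\to\infty,\quad\text{a.s.} \tag{2.8}$$

For $|j|\ge2$, let $\Delta_j$ be the supremum of $|W(y)-W(j)|$ over $|y-j|\le(|j|\log|j|)^{1/2}$. By the reflection principle,

$$\mathbb P\big(\Delta_j>|j|^{1/4}\log|j|\big)\le4\exp\big(-\tfrac12(\log|j|)^{3/2}\big),$$

which is summable. The Borel–Cantelli lemma and (2.8) give, almost surely for large $|j|$,

$$\sup_{|y-j|\le2}|U_j-W(y)|\le2\Delta_j\le2|j|^{1/4}\log|j|.$$

Since $V(x)$ is an average of values $U_j$ with $|j-x|\le1$, the bound on $D$ follows. This proves Proposition 2.2, and with it Theorem 1.1. $\square$

**Remark.** Other couplings can be inserted in Proposition 2.1. The increments of $W$ over subintervals of $[-r,r]$ of length at most 2 are almost surely $\mathcal O((\log r)^{1/2})$, so it is enough to bound $U_j-W(j)$.

(i) For a Gaussian scenery, take $U_j=W(j)$. The error is $\mathcal O((n\log n\log\log n)^{1/2})$, which contains the rate of [9].

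(ii) Replace the fourth moment in (1.1) by a moment of order $p>2$. Komlós, Major and Tusnády [10] and Major [11] provide a coupling with $U_j-W(j)=o(|j|^{1/p})$ almost surely. The error is $\mathcal O((n\log\log n)^{1/2+1/(2p)})$, which contains the rate of [16].

# 3. Proof of Theorem 1.2

## 3.1. Outline

Let $X_t=\int_{\mathbb R}L(t,x)^2\,\mathrm dx$. Khoshnevisan and Lewis ([9]; see also [4, Section 3.1]) proved that

$$\zeta=-\lim_{\lambda\to\infty}\lambda^{-2}\log\mathbb P(X_1>\lambda)$$

exists in $(0,\infty)$, and that the first limsup in Theorem 1.2 equals $2(27\zeta)^{-1/4}$ almost surely.

The same limsup is attained along the integers. Indeed, $G$ has stationary increments, and $\sup_{t\le1}|G(t)|$ is square integrable by (2.3) and Doob's inequality. The Borel–Cantelli lemma then shows that the oscillation of $G$ on $[n,n+1]$ is $\mathcal O(n^{1/2})$. Theorem 1.1 thus transfers the LIL to $K$, and it remains to show that $\zeta=3/2$.

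In [4] this value is deduced from Mansmann's analysis of the Dirac polaron [12], which rests on Donsker–Varadhan theory. Chen and Li [3] later proved more general large deviation results. The authors of [4] also obtained $\zeta\le3/2$ by stochastic analysis, but not the reverse inequality. We prove both inequalities with martingales. The use of occupation time as a clock in Subsection 3.2 is Jeulin's idea [6], applied to the Brownian bridge in [5]. The function in Subsection 3.3 is Mansmann's maximizer, rescaled.

## 3.2. Proof of $\zeta\ge3/2$

For $b\in\mathbb R$ and $\ell>0$, put

$$T=T(b,\ell)=\inf\{t:L(t,b)>\ell\},\qquad Z_\pm(x)=L(T,b\pm x),\qquad A_\pm(x)=\int_0^xZ_\pm(y)\,\mathrm dy,$$

where $x\ge0$. The totals $a_\pm=A_\pm(\infty)$ add up to $T$.

We use the two Ray–Knight theorems, before and after the hitting time of $b$, and the additivity of squared Bessel processes [13, Sections XI.1–2]. They say that $Z_+$ and $Z_-$ are independent and that

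$$Z_\pm(0)=\ell,\qquad \mathrm dZ_\pm=\mathrm dM_\pm+\delta_\pm(x)\,\mathrm dx,$$

where $M_\pm$ are independent continuous local martingales with $\langle M_\pm\rangle=4A_\pm$. Here $\delta_\pm(x)$ equals $2$ if $b\pm x$ lies between $0$ and $b$, and $0$ otherwise. For $Y_\pm=(1+Z_\pm^2)^{1/2}$, Itô's formula gives

$$\mathrm dY_\pm=\frac{Z_\pm}{Y_\pm}\,\mathrm dM_\pm+\theta_\pm\,\mathrm dA_\pm,\qquad \theta_\pm=\frac{\delta_\pm}{Y_\pm}+\frac2{Y_\pm^3}\in[0,4]. \tag{3.1}$$

We have $Y_+(0)=Y_-(0)$ and $Y_\pm(\infty)=1$. For any constant $c$, integration by parts therefore yields

$$X_T\le\sum_\pm\int_0^\infty Y_\pm\,\mathrm dA_\pm=T-\sum_\pm\int_0^\infty(A_\pm\mp c)\,\mathrm dY_\pm. \tag{3.2}$$

The martingale part of the right-hand side is $N_c(\infty)$, where

$$N_c(x)=-\sum_\pm\int_0^x(A_\pm\mp c)\frac{Z_\pm}{Y_\pm}\,\mathrm dM_\pm.$$

Fix $\varepsilon\in(0,\frac12)$. On $\{T\le1+\varepsilon\}$, some $c\in\varepsilon\mathbb Z\cap[-1,1]$ lies within $\varepsilon/2$ of $(a_+-a_-)/2$. For that $c$, the interval $I=[-a_--c,\,a_+-c]$ is contained in $[-\frac12-\varepsilon,\frac12+\varepsilon]$. Using (3.1) in (3.2) and substituting $u=\pm A_\pm-c$, we find

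$$X_T\le N_c(\infty)+T+4\int_I|u|\,\mathrm du\le N_c(\infty)+6,\qquad \langle N_c\rangle_\infty\le4\int_Iu^2\,\mathrm du\le\frac{(1+2\varepsilon)^3}3 .$$

A continuous local martingale $N$ starting at zero satisfies $\mathbb P(\sup N\ge y,\ \langle N\rangle_\infty\le v)\le e^{-y^2/(2v)}$. Applying this to each of the at most $3/\varepsilon$ values of $c$ gives, for $\lambda>6$ and all $b,\ell$,

$$\mathbb P(X_T>\lambda,\ T\le1+\varepsilon)\le q(\lambda):=\frac3\varepsilon\exp\Big(-\frac{3(\lambda-6)^2}{2(1+2\varepsilon)^3}\Big). \tag{3.3}$$

We now return to time 1. Since $X$ is non-decreasing and $t=\int_{\mathbb R}L(t,b)\,\mathrm db$, the substitution $\ell=L(t,b)$ shows that

$$\varepsilon\,\mathbb P(X_1>\lambda)\le\mathbb E\int_0^{1+\varepsilon}\mathbf 1_{\{X_t>\lambda\}}\,\mathrm dt=\int_{\mathbb R}\int_0^\infty\mathbb P\big(X_{T(b,\ell)}>\lambda,\ T(b,\ell)\le1+\varepsilon\big)\,\mathrm d\ell\,\mathrm db.$$

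On the region $|b|+\ell\le\lambda^2$, which has area $\lambda^4$, we use (3.3). Elsewhere we use $\mathbb P(T\le2)\le e^{-(|b|+\ell)^2/4}$. This holds because, by Lévy's theorem, $T$ has the law of the hitting time of $|b|+\ell$. Hence

$$\varepsilon\,\mathbb P(X_1>\lambda)\le\lambda^4q(\lambda)+4e^{-\lambda^4/4}.$$

Letting $\lambda\to\infty$ and then $\varepsilon\to0$ proves $\zeta\ge3/2$.

## 3.3. Proof of $\zeta\le3/2$

For $a>0$, the function $\psi(x)=1/\cosh(ax)$ satisfies $\frac12\psi''+a^2\psi^3=\frac12a^2\psi$ and $\int_{\mathbb R}\psi^4=4/(3a)$. By Itô's formula,

$$\psi(B(t))\exp\Big(a^2\int_{\mathbb R}\psi(x)^2L(t,x)\,\mathrm dx-\frac{a^2t}2\Big),\qquad0\le t\le1,$$

is a bounded martingale with mean one. Since $\psi\le1$ and $a^2\psi^2L\le aL^2+a^3\psi^4/4$, it follows that $\mathbb E(e^{aX_1})\ge e^{a^2/6}$.

If $0<\gamma<\zeta$, then $\mathbb E(e^{\gamma X_1^2})<\infty$, and the inequality $aX_1\le\gamma X_1^2+a^2/(4\gamma)$ gives

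$$e^{a^2/6}\le e^{a^2/(4\gamma)}\,\mathbb E(e^{\gamma X_1^2}).$$

Letting $a\to\infty$ forces $\gamma\le3/2$. Thus $\zeta=3/2$ and $2(27\zeta)^{-1/4}=2^{5/4}/3$, which proves Theorem 1.2. $\square$
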